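# The sharp form of Kato's self-adjointness theorem for elliptic systems on noncompact manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study operators $D^\dagger D+V$ on complete Riemannian manifolds, where $D$ is an arbitrary first order operator with injective symbol and $V$ is a singular matrix potential. If the symbol of $D$ has dilatation at most $k$, we prove that the theorems of Kato and Simon on essential self-adjointness hold for $D^\dagger D+V$, provided the positive part of $V$ is in $L^{1+k}_{\rm loc}$. The exponent $1+k$ does not depend on the dimension, and for every $k$ it is the smallest exponent with this property. We also prove a converse to Kato's theorem: in dimensions $n\ge4$, the exponent $2$ is admissible for a given $D$ if and only if the principal symbol of $D^\dagger D$ is a scalar quadratic form times a bundle automorphism.

## 1 Introduction

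By a theorem of Kato [Ka], the operator $-\Delta+V$ is essentially self-adjoint on $C_0^\infty(\mathbb R^n)$ whenever $0\le V\in L^2_{\rm loc}$. The exponent $2$ works in every dimension, whereas perturbation theory needs about $n/2$. The theorem remains true with a negative part in the Kato class [S2], and Güneysu and Post [GP] proved this version for covariant Schrödinger operators on complete manifolds.

These results rest on a comparison with a scalar operator, through Kato's inequality or a path integral. No such comparison is available for general operators $D^\dagger D$ with $D$ elliptic of first order, such as the Lamé operator. The extension to this class is raised as a problem in [GP, Remark 1.2(a)], and its local part is the subject of Conjecture 2.4 of Braverman, Milatovic and Shubin [BMS]. We address the following question:

> *How singular may $V$ be if $D^\dagger D+V$ is to be essentially self-adjoint, and which property of $D$ decides this?*

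We first fix the setting. Let $M$ be a smooth connected Riemannian $n$-manifold without boundary, and let $E,F\to M$ be smooth Hermitian vector bundles. Fiberwise scalar products and (operator) norms are written $(\cdot,\cdot)$ and $|\cdot|$, and those of $L^2$ are written $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. We omit the bundle from the notation for spaces of sections.

Let $D$ be a first order differential operator from $E$ to $F$ with smooth coefficients and formal adjoint $D^\dagger$. Its symbol is defined by $D(\chi u)=\chi Du+\sigma(d\chi)u$. We always assume that $\sigma(\xi)$ is injective for real $\xi\ne0$. Our global results use the condition

$$M\text{ is geodesically complete, and }\ \sup_{|\xi|=1}|\sigma(\xi)|<\infty. \tag{C}$$

A *potential* is a measurable self-adjoint section $V$ of $\operatorname{End}(E)$. For $|V|\in L^2_{\rm loc}$ we put
$$H=D^\dagger D+V,\qquad \mathsf D(H)=C_0^\infty .$$
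For $n\geq3$, a function $w$ is in the local Kato class $\mathcal K_{\rm loc}$ if, for each compact subset $K$ of a chart,
$$\lim_{r\to0}\ \sup_x\int_{K\cap B_r(x)}|x-y|^{2-n}|w(y)|\,dy=0 .$$
For $n\le3$ the local Kato class contains $L^2_{\rm loc}$ and imposes no restriction below.

The **dilatation** $k_D(x)$ is the smallest $k\ge1$ for which there are a Euclidean norm $|\cdot|'$ on $T_x^*M$ and a Hermitian norm $|\cdot|'$ on $E_x$ with
$$|\xi|'\,|v|'\le|\sigma(\xi)v|\le k\,|\xi|'\,|v|'\qquad(\xi\in T^*_xM,\ v\in E_x).$$
The minimum exists by compactness, once the length of one nonzero covector is normalized. One has $k_D(x)=1$ exactly when all the endomorphisms $\sigma(\xi)^*\sigma(\xi)$, $\xi\in T_x^*M$, are multiples of a single one. This is the case for connections and Dirac operators.

Here is our main result.

**Theorem 1.1.** *Assume (C), and let $k_D\le k$ on $M$. Let $V=V_0+V_1$ with potentials satisfying*
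$$|V_0|\in L^2_{\rm loc}\cap\mathcal K_{\rm loc},\qquad V_1\ge0,\qquad |V_1|\in L^{1+k}_{\rm loc}.$$
*If $H$ is bounded from below, then it is essentially self-adjoint. In particular, $H$ is essentially self-adjoint whenever $V\geq0$ and $|V|\in L^{1+k}_{\rm loc}$.*

The exponent cannot be lowered for any $k$.

**Theorem 1.2.** *Let $k>1$ and $2\le p<1+k$. For all sufficiently large $n$ there are a constant coefficient operator $D$ on $\mathbb R^n$ with $k_D\le k$ and a compactly supported potential $V\ge0$ with $|V|\in L^p$, such that $H$ is not essentially self-adjoint.*

The operators that admit Kato's exponent can be classified completely.

**Theorem 1.3.** *Under (C), the following are equivalent.*

1. *The conclusion of Theorem 1.1 holds for $D$ with $L^{1+k}_{\rm loc}$ replaced by $L^2_{\rm loc}$.*
2. *$H$ is essentially self-adjoint for every compactly supported potential $V\ge0$ with $|V|\in L^2$.*
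3. *$n\le3$, or $k_D\equiv1$.*

It matters here that potentials are matrix valued, as the following complement shows.

**Theorem 1.4.** *For every $n$ there is a $k_n>1$ with the following property. If $|\xi||v|\le|\sigma(\xi)v|\le k_n|\xi||v|$ holds for the given metrics of $M$ and $E$, then Theorem 1.1 holds for all $V_1=v_1\mathbf 1$ with $0\le v_1\in L^2_{\rm loc}$.*

**Remark 1.5.** (a) For $D=\nabla/\sqrt2$ we have $k=1$. Theorem 1.1 then gives the essential self-adjointness proved in [GP], where semiboundedness is supplied by [G1]. See [GK] for the scalar case. The later work on $L^2_{\rm loc}$ potentials through positivity preservation [G2, PVV, BLV] also concerns scalar symbols.

(b) General operators $D^\dagger D+V$ were treated by Lesch [Le] for locally bounded $V$. The best earlier $L^p$ condition that we know for nonscalar symbols is that of [BMS, Theorems 2.3 and 2.13], namely $|V|\in L^p_{\rm loc}$ with $p>n/2$ if $n\ge4$ and $p=2$ if $n\le3$. In particular, the case $n\le3$ of Theorem 1.3 is known. For strongly coupled systems with coefficients that grow at infinity, see [ALM].

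(c) Conjecture 2.4 of [BMS] predicts $\mathsf D(H^*)\subset W^{1,2}_{\rm loc}$. Propositions 2.1 and 4.1 show that, for nonnegative potentials, it is true for a given $D$ exactly under condition 3 of Theorem 1.3. For real systems, the same factorization of the symbol appears in the criterion of Kresin and Maz'ya for the maximum modulus principle [KM].

(d) Theorem 1.2 asserts optimality among conditions that depend on $k$ alone. We do not determine the best exponent for an individual $D$ with $k_D>1$ in a fixed dimension $n\ge5$.

Let us describe the proofs and the ideas they borrow. Theorem 1.1 is local in nature. For the finite energy solution of $(H+\lambda)v=f$ we show that
$$\int(V_1v,v)\,|v|^{2/(k-1)}<\infty .$$
This is an $L^q$-dissipativity estimate in the sense of Cialdea and Maz'ya [CM], and $L^q$ estimates have long been used to prove self-adjointness of scalar operators, for example in [KPS]. The $L^q$ bound on $v$ and Hölder's inequality would only give the exponent $2k$. To reach $1+k$ we keep the potential term, which yields $V_1v\in L^2$ although $v$ may be unbounded. We then truncate $v$ by a variant of Hedberg's method [AH, Chapter 3], and globalize by the argument of Wienholtz [Wi].

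For Theorem 1.2 we construct a solution of infinite energy on the complement of a Cantor set. At each stage one singularity is split into many, whose size is the critical one from the homogenization of perforated domains [CiM].

For Theorem 1.3 we use a singularity of codimension four, with the logarithmic profile of Simon's four-dimensional example [S1]. His potential is negative. We show that if $k_D>1$, a nonnegative matrix potential can have the same effect.

Section 2 contains the positive results, and Sections 3 and 4 the two constructions. Section 5 treats geometric examples and shows that the smoothing property used in [GP] fails when $n\ge4$ and $k_D\not\equiv1$. An inequality needed only for Theorem 1.4 is proved in the appendix.

## 2 Local estimates and the proof of Theorems 1.1 and 1.4

> *In this section $V=V_0+V_1$, where $|V_0|\in L^2_{\rm loc}\cap\mathcal K_{\rm loc}$, $V_1\ge0$ and $|V_1|\in L^2_{\rm loc}$, and one of the following holds:*
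>
> *(a) $k_D\le k$ with $k>1$, and $|V_1|\in L^{1+k}_{\rm loc}$;*
>
> *(b) $k_D\equiv1$;*
>
> *(c) $\sigma$ and $V_1$ are as in Theorem 1.4;*
>
> *(d) $n\le3$.*

The main step is a regularity statement, which does not need (C).

**Proposition 2.1.** *If $u\in L^2_{\rm loc}$ and $(D^\dagger D+V)u\in L^2_{\rm loc}$ as distributions, then $u\in W^{1,2}_{\rm loc}$ and $(V_1u,u)\in L^1_{\rm loc}$.*

We begin by moving the problem to $\mathbb R^n$. Take coordinates centered at a point of $M$ and any smooth local frame of $E$, with $N=\operatorname{rank}E$. Multiply $H$ by the Gram matrix of the frame and by the volume density. This gives an operator $\tilde D^\dagger\tilde D+\tilde V$ on $\mathbb C^N$-valued functions, with adjoints taken for Lebesgue measure. Here $\tilde D$ is $D$ times the square root of the density, written in an orthonormal frame of $F$. The matrices $\tilde V_j$ are Hermitian and inherit the assumptions on $V_j$. We drop the tildes.

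Let $S(x)\nabla$ be the principal part of $D$, where $S(x)$ is a linear map on $\mathbb C^n\otimes\mathbb C^N$. We choose the coordinates and the frame so that
$$|\xi||v|\le|S(0)(\xi\otimes v)|\le k|\xi||v|\qquad(\xi\in\mathbb R^n,\ v\in\mathbb C^N), \tag{2.1}$$
with the given $k$ in case (a), and some $k$ otherwise. In two cases we change $S$, keeping the principal symbol of $D^\dagger D$.

- In case (b), a suitable smooth frame makes this symbol equal to $g^{ij}(x)\xi_i\xi_j\mathbf 1$. We take $S=g^{1/2}\otimes\mathbf 1$.
- In case (c) we use normal coordinates and an orthonormal frame, so that $V_1$ stays scalar. Write the symbol as $A^{ij}(x)\xi_i\xi_j$ with Hermitian $A^{ij}=A^{ji}$. Polarization gives $|A^{ij}(0)-\delta^{ij}\mathbf 1|\le k_n^2-1$. We choose $k_n$ with $k_n^2-1<\min(\varepsilon_n,1/n)$, where $\varepsilon_n$ is from Lemma A.1, and take for $S$ the square root of the positive block matrix $(A^{ij})$. (For $n\le3$, case (d) applies instead.)

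Now replace $S(x)$ by $S(\kappa(x)x)$, where $\kappa$ is a cut-off function with small support that equals $1$ near $0$. Then $S$ is smooth on $\mathbb R^n$ and constant outside a compact set, and $\sup|S-S(0)|\le\varepsilon$ with $\varepsilon\le1/4$ as small as we wish. Put
$$D_0=S\nabla,\qquad P=D_0^\dagger D_0 .$$
Near $0$, the difference $P-D^\dagger D$ has order one. By Plancherel's theorem and (2.1),
$$\|D_0w\|\ge(1-\varepsilon)\|\nabla w\|\qquad(w\in W^{1,2}). \tag{2.2}$$
We shall often use the following identity for real $\theta$, and its analogue for $D$:
$$\operatorname{Re}(D_0v,D_0(\theta^2v))=|D_0(\theta v)|^2-|S(\nabla\theta\otimes v)|^2. \tag{2.3}$$

The strict inequality $k'<k$ in the next lemma lets us reach the endpoint $1+k$ with variable coefficients.

**Lemma 2.2.** *In case (a), if $\varepsilon$ is small enough, there is a $k'<k$ such that for all $w\in W^{1,2}$,*
$$\|SX\|\le k'\|D_0w\|,\qquad\text{where }X=\nabla|w|\otimes\frac w{|w|}\quad(X=0\text{ on }\{w=0\}).$$

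*Proof.* Write $\nabla w=X+Y$. Since $\partial_j|w|=\operatorname{Re}(\partial_jw,w/|w|)$, we have $|\nabla w|^2=|X|^2+|Y|^2$. Normalize $\|\nabla w\|=1$, and put $b=k+|S(0)|$ and $\eta=(k-1)/(2b)\in(0,1)$.

If $\|Y\|\ge\eta$, we apply (2.1) to the rank one tensor $X$ and use (2.2) to get
$$\|SX\|\le(k+\varepsilon)\|X\|\le\frac{(k+\varepsilon)\sqrt{1-\eta^2}}{1-\varepsilon}\,\|D_0w\| .$$
If $\|Y\|<\eta$, then
$$\|SX\|\le\|D_0w\|+b\eta\le\Big(1+\frac{k-1}{2(1-\varepsilon)}\Big)\|D_0w\| .$$
Both factors are less than $k$ for small $\varepsilon$. ∎

We now fix $\varepsilon$, and hence $P$, so that Lemma 2.2 applies in case (a) and Lemma A.1 applies in case (c). Until the proof of Proposition 2.1 we assume $n\ge4$. Put $I_2h=|x|^{2-n}*h$.

The system $\partial_t+P$ is uniformly parabolic with bounded smooth coefficients. Its fundamental matrix is therefore bounded by $Ct^{-n/2}e^{-c|x-y|^2/t}$ for $t\le1$ [Fr, Chapter 9]. By the semigroup property the bound holds for all $t$ with an extra factor $e^{Ct}$. Taking the Laplace transform, we can fix a large $\lambda\ge1$ and a constant $C_0$ with
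$$|(P+\lambda)^{-1}(x,y)|\le C_0|x-y|^{2-n}. \tag{2.4}$$
In particular, if $v\in W^{1,2}$ and $(P+\lambda)v=h\in L^1$, then $|v|\le C_0I_2|h|$. This follows by testing the equation with the functions $(P+\lambda)^{-1}\psi$, $\psi\in C_0^\infty$, which belong to every $W^{s,2}$.

Finally, replace $V_j$ by $1_BV_j$, where $B$ is a small ball around $0$. By the Kato condition, shrinking $B$ makes
$$\tau=\big\|I_2|V_0|\big\|_\infty$$
as small as we wish compared with all the constants chosen so far. Schur's test gives
$$\int|V_0||w|^2\le C_n\tau\|\nabla w\|^2. \tag{2.5}$$
So the form of $P+V_0+\lambda$ is at least $\frac14\|w\|_{W^{1,2}}^2$, and the form of $P+V+\lambda$ makes
$$\mathcal Q=\{w\in W^{1,2}:(V_1w,w)\in L^1\}$$
a Hilbert space. For each $f\in W^{-1,2}$, the Riesz theorem gives a weak solution $v\in\mathcal Q$ of
$$(P+V+\lambda)v=f. \tag{2.6}$$

**Lemma 2.3.** *Let $2^nC_0\tau\le1$. If $v\in L^2$, $0\le h\in L^1$ and $|v|\le C_0I_2(|V_0||v|+h)$, then $|v|\le2C_0I_2h$.*

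*Proof.* The elementary inequality
$$|x-y|^{2-n}|y-z|^{2-n}\le2^{n-2}|x-z|^{2-n}\big(|x-y|^{2-n}+|y-z|^{2-n}\big)$$
implies $I_2(|V_0|I_2g)\le2^{n-1}\tau I_2g$ for $g\ge0$. The function $\psi=I_2(|V_0||v|+h)$ is finite a.e. and satisfies
$$\psi\le C_0I_2(|V_0|\psi)+I_2h\le\tfrac12\psi+I_2h .$$
Hence $|v|\le C_0\psi\le2C_0I_2h$. ∎

The exponent $1+k$ enters through the next proposition.

**Proposition 2.4.** *In cases (a) and (b), the solution $v$ of (2.6) with $f\in C_0^\infty$ satisfies $V_1v\in L^2$.*

*Proof.* In case (a), put
$$\gamma=\frac1{k-1},\qquad\theta=\min(\max(|v|,1),R)^\gamma,\qquad w=\theta v\qquad(R>1).$$
Then $w,\theta^2v\in\mathcal Q$ and $\theta\le1+|w|^{1/k}$. On $\{1<|v|<R\}$ we have $|w|=|v|^{1+\gamma}$, so that
$$\nabla\theta\otimes v=\frac\gamma{1+\gamma}X=\frac1kX,$$
with $X$ as in Lemma 2.2. Elsewhere $\nabla\theta=0$ a.e. Testing (2.6) with $\theta^2v$ and using (2.3) and Lemma 2.2, we get
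$$\Big(1-\frac{k'^2}{k^2}\Big)\|D_0w\|^2+\int(Vw,w)+\lambda\|w\|^2\le\int|f|\big(|w|+|w|^{1+1/k}\big).$$
For small $\tau$, the first term absorbs the contribution of $V_0$, by (2.2) and (2.5). Since $1+1/k<2$, the right side is at most $\|w\|^2+C_f$, with $C_f$ independent of $R$. Letting $R\to\infty$ gives
$$\int(V_1v,v)|v|^{2\gamma}\le C_f .$$
Where $|V_1|\le|v|^{2\gamma}$, we use $|V_1v|^2\le|V_1|(V_1v,v)$. At the remaining points $|v|^2<|V_1|^{k-1}$. Together,
$$|V_1v|^2\le(V_1v,v)|v|^{2\gamma}+|V_1|^{1+k}\in L^1 .$$

In case (b), $P$ is scalar and $(P+\lambda)^{-1}$ preserves positivity. Kato's inequality $P|v|\le\operatorname{Re}(Pv,v/|v|)$, valid when $v,Pv\in L^1_{\rm loc}$ [Ka; BMS, Section 5], gives $(P+\lambda)|v|\le|V_0||v|+|f|$. By (2.4) and Lemma 2.3, $|v|\le2C_0I_2|f|$. Thus $v$ is bounded and $V_1v\in L^2$. ∎

**Proposition 2.5.** *The space $(P+V+\lambda)C_0^\infty$ is dense in $L^2(\mathbb R^n,\mathbb C^N)$.*

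*Proof.* Let $\mathcal R$ be its closure and let $f\in C_0^\infty$, $f\ne0$. We show $f\in\mathcal R$ in three steps.

(I) *If $w\in W^{1,2}\cap L^\infty$ and $(P+V+\lambda)w\in L^2$, then $(P+V+\lambda)w\in\mathcal R$.*

Here $Vw\in L^2$, so $Pw\in L^2$ and $w\in W^{2,2}$. Cutting off and mollifying gives uniformly bounded $w_j\in C_0^\infty$ that converge to $w$ in $W^{2,2}$ and a.e. By dominated convergence, $Vw_j\to Vw$ in $L^2$.

(II) *In cases (a) and (b), $f\in\mathcal R$.*

Let $v$ solve (2.6). By Proposition 2.4, $g=f-V_1v$ is in $L^2$ and has compact support, and
$$(P+V_0+\lambda)v=g\quad\text{in }W^{-1,2}. \tag{2.7}$$
Also $g\neq0$, since otherwise $v=0$ and $f=0$. Put $\phi=I_2|g|>0$. By (2.4) and Lemma 2.3,
$$|v|\le2C_0\phi .$$
Let $\mathcal M$ be the Hardy–Littlewood maximal operator. Splitting the integral for $\nabla\phi$ at distance $r$ gives $|\nabla\phi|\le C(r\mathcal M|g|+\phi/r)$. Optimizing in $r$ gives Hedberg's inequality $|\nabla\phi|^2\le C\phi\,\mathcal M|g|$. Therefore
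$$\Theta=|g|+|\nabla^2\phi|+|\nabla\phi|^2/\phi\in L^2 .$$

Take a smooth $\eta:[0,\infty)\to[0,1]$ with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. Put $\eta_j=\eta(\phi/j)$ and $\Theta_j=\Theta1_{\{j\le\phi\le2j\}}$. Then $\|\Theta_j\|\to0$, the function $\eta_jv$ is bounded, and the chain rule gives
$$|v|\big(|\nabla\eta_j|^2+|\nabla^2\eta_j|\big)\le C\Theta_j . \tag{2.8}$$
Let $\zeta=\partial_i\eta_j\in W^{1,2}$, and let $\zeta_R$ be its truncation at the levels $\pm R$. By (2.8), $\zeta_Rv$ and $\zeta_R^2v$ belong to $W^{1,2}$. Testing (2.7) with $\zeta_R^2v$ and using (2.3), we find
$$\tfrac14\|\zeta_Rv\|^2_{W^{1,2}}\le\int|g|\,\zeta^2|v|+C\int|\nabla\zeta|^2|v|^2\le C\|\Theta_j\|^2 .$$
Letting $R\to\infty$, we conclude that $\nabla\eta_j\otimes v\to0$ in $W^{1,2}$. By (2.8), also $|\nabla\eta_j||\nabla v|\to0$ in $L^2$.

In particular $\eta_jv\in W^{1,2}\cap L^\infty$. Testing (2.6) with $\eta_j\varphi$, $\varphi\in C_0^\infty$, shows that
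$$(P+V+\lambda)(\eta_jv)=\eta_jf+D_0^\dagger\big(S(\nabla\eta_j\otimes v)\big)-S(\nabla\eta_j\otimes\cdot)^*D_0v .$$
The right side tends to $f$ in $L^2$, and it belongs to $\mathcal R$ by (I).

(III) *In case (c), $f\in\mathcal R$.*

Let $v_j$ solve (2.6) with $V$ replaced by $V^{(j)}=1_{\{|V_0|+|V_1|\le j\}}V$. This potential is bounded, so elliptic regularity gives $v_j\in W^{2,r}$ for $2\le r<\infty$. Apply Lemma A.1 to $v_j$. Since $V_1$ is scalar, $(V_1v_j,G_xv_j)\ge0$, and we obtain
$$\tfrac12\|v_j\|_\infty^2\le C_n\big\|I_2|f|\big\|_\infty\|v_j\|_\infty+C_n\tau\|v_j\|_\infty^2 .$$
So the $v_j$ are uniformly bounded. Hence $(P+V+\lambda)v_j=f+(V-V^{(j)})v_j\to f$ in $L^2$, and (I) applies. ∎

*Proof of Proposition 2.1.* If $n\le3$, the localized potential $V\in L^2$ is infinitesimally operator bounded and form bounded with respect to $P$. For large $\lambda$, the solvability of (2.6) and Proposition 2.5 then hold by the Kato–Rellich theorem. We may thus use both in all cases.

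Let $\chi\in C_0^\infty(B)$. First order operators map $L^2_{\rm loc}$ into $W^{-1,2}_{\rm loc}$, so
$$f=(P+V+\lambda)(\chi u)\in W^{-1,2}.$$
Let $v\in\mathcal Q$ solve (2.6) for this $f$. Then $\chi u-v\in L^2$ is orthogonal to $(P+V+\lambda)C_0^\infty$. Proposition 2.5 gives $\chi u=v\in\mathcal Q$. ∎

We can now pass to the global statement.

**Theorem 2.6.** *Under (C) and the assumptions of this section, $H$ is essentially self-adjoint if it is bounded from below.*

*Proof.* After adding a constant to $V_0$ we may assume $H\ge1$. It suffices to show that $H^*u=0$ implies $u=0$.

Let $Q(w,w')=\int(Dw,Dw')+\int(Vw,w')$. Let $\mathcal Q_c$ be the space of compactly supported $w\in W^{1,2}$ with $(V_1w,w)\in L^1$. Each $w\in\mathcal Q_c$ is a limit of test sections with supports in a fixed compact set, both in $W^{1,2}$ and in the seminorm $\|V_1^{1/2}\cdot\|$. To see this, replace $w$ by $\min(1,R/|w|)w$ and then mollify, using dominated convergence in both steps. The form of $V_0$ is locally continuous on $W^{1,2}$. Hence $Q(w,w)\ge\|w\|^2$ on $\mathcal Q_c$.

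By Proposition 2.1, the same approximation gives $Q(u,w)=0$ for $w\in\mathcal Q_c$, and we have $\chi u,\chi^2u\in\mathcal Q_c$ for real $\chi\in C_0^\infty(M)$. By (2.3),
$$\|\chi u\|^2\le Q(\chi u,\chi u)=\operatorname{Re}Q(u,\chi^2u)+\|\sigma(d\chi)u\|^2\le C\|d\chi\|_\infty^2\|u\|^2 .$$
Completeness provides $\chi_j\to1$ pointwise with $\|d\chi_j\|_\infty\to0$. Therefore $u=0$. ∎

Cases (a) and (b) prove Theorem 1.1, and case (c) proves Theorem 1.4. Cases (b) and (d) give the implication 3 ⇒ 1 of Theorem 1.3.

## 3 A self-similar singular solution and the proof of Theorem 1.2

Both of our constructions use the following criterion.

**Lemma 3.1.** *Let $V\ge0$ and $|V|\in L^2_{\rm loc}$. Suppose that a compactly supported $u\in L^2\setminus W^{1,2}$ satisfies $(D^\dagger D+V)u\in W^{-1,2}$. Then $\mathsf D(H^*)\not\subset W^{1,2}_{\rm loc}$, and $H$ is not essentially self-adjoint.*

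*Proof.* By Gårding's inequality, the form domain of the Friedrichs extension of $H$ embeds continuously into $W^{1,2}_{\rm loc}$. So $\varphi\mapsto\langle u,(H+1)\varphi\rangle$ is continuous in the form norm. The Riesz theorem gives $u'\in L^2\cap W^{1,2}_{\rm loc}$ with $\langle u-u',(H+1)\varphi\rangle=0$ for all $\varphi\in C_0^\infty$. Thus $u-u'$ lies in $\ker(H^*+1)$. It is not in $W^{1,2}_{\rm loc}$, and in particular it is nonzero. ∎

> *For the rest of this section $k>1$, $2\le p<1+k$, $\alpha=(k^2+1)/2$ and $\beta=(k^2-1)/2$.*

On functions $u=(f,h):\mathbb R^n\to\mathbb C\oplus\mathbb C^{n\times n}=\mathbb C^N$ define
$$Du=\Big(\nabla u,\ \ \sqrt\beta\,\big(\partial_if+\textstyle\sum_j\partial_jh_{ij}\big)_i,\ \ \sqrt\beta\,\big(\partial_jh_{il}-\partial_lh_{ij}\big)_{i,\,j<l}\Big).$$
By Lagrange's identity,
$$|\sigma(\xi)u|^2=\alpha|\xi|^2|u|^2+2\beta\operatorname{Re}\Big(\bar f\sum_{i,j}h_{ij}\xi_i\xi_j\Big).$$
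Since $\alpha-\beta=1$ and $\alpha+\beta=k^2$, we have $k_D\le k$. The operator $L=D^\dagger D$ is given by
$$-L(f,h)=\Big(\alpha\Delta f+\beta\sum_{i,j}\partial_i\partial_jh_{ij},\ \ \alpha\Delta h+\beta\nabla^2f\Big).$$
Its coefficients are real, and all functions below are real.

Let $G$ be the fundamental matrix of $L$ that is homogeneous of degree $2-n$. Inverting the symbol shows that the first component of $G(x)(1,0)$ has Fourier transform $\alpha k^{-2}|\xi|^{-2}$, and is therefore positive. Fix a basis $c_1,\dots,c_N$ of $\mathbb R^N$ consisting of vectors so close to $(1,0)$ that each $Gc_l$ has a positive first component.

Call a continuous function $u$ on an open set *admissible* if $Lu+Vu=0$ for some locally bounded real symmetric $V\ge0$. For this it suffices that $Lu\in L^\infty_{\rm loc}$ and that, on each compact set, $(-Lu,u)$ has a positive lower bound a.e. on $\{Lu\ne0\}$. Indeed, we can then take
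$$V=\frac{Lu\otimes Lu}{(-Lu,u)}\ \text{ on }\{Lu\ne0\},\qquad V=0\ \text{ elsewhere.}$$

*Proof of Theorem 1.2.* Write $x=r\omega$ with $|\omega|=1$, and put $\nu=(n-2)/2$. Fix $s$ with $1/k<s<1/(p-1)$, and set
$$a=(1+s)\nu,\qquad e_*(\omega)=(1,\omega\otimes\omega),\qquad u_*=r^{-a}e_* .$$

(I) *One has $(-L(r^{-m}e_*),r^{-m}e_*)=q(m)r^{-2m-2}$, where $q(m)\ge q(a)>0$ for all $m\ge a$ if $n$ is large.*

For $f=r^{-m}$ and $h=r^{-m}\omega\otimes\omega$, differentiation gives, at $r=1$,
$$\Delta f=m(m-n+2),\qquad \sum\partial_i\partial_jh_{ij}=(n-1-m)(n-2-m),$$
$$(\Delta h,h)=m(m-n+2)-2(n-1),\qquad(\nabla^2f,h)=m(m+1).$$
Combining these,
$$\tfrac12q(m)=k^2(m-\nu)^2-\nu^2-\alpha(n-1)+\beta\nu .$$
This is increasing for $m\geq\nu$, and $\frac12q(a)=(k^2s^2-1)\nu^2+O(n)$. We fix any $n>2p$ with $q(a)>0$.

(II) *For each $l$ there is a $w_l\in W^{2,\infty}_{\rm loc}(\mathbb R^n\setminus\{0\})$ that equals $Gc_l$ for $r\ge1$ and a positive multiple of $u_*$ near $0$. Its restriction to $0<r\le1$ is smooth and satisfies $(-Lw_l,w_l)>0$.*

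Put $t=-\log r$. Let $e(t,\omega)$ be a smooth convex interpolation that equals $G(\omega)c_l$ for $t\le1$ and $e_*(\omega)$ for $t\ge2$. It never vanishes, as its first component is positive. For $w=\Phi e$ with $\Phi=\exp\int_0^tm(t')\,dt'$, one has
$$r^2\Phi^{-2}(-Lw,w)=A\,(m'+m^2)+Bm+C. \tag{3.1}$$
Here $A=|\sigma(\omega)e|^2>0$, $B$ and $C$ are smooth functions of $(t,\omega)$ that do not involve $m$, and they are constant in $t$ for $t\le1$ and for $t\ge2$. So there is an $m_0>n$ with $Am^2+Bm+C>0$ whenever $m\ge m_0-1$.

Take $m=n-2$ for $t\le0$, and continue it by a smooth function on $[0,\infty)$ as follows.

- On $[0,1]$ let $m$ increase from $n-2$ to $m_0$. As long as $m\le m_0-1$, take $m'$ so large that (3.1) is positive.
- On $[1,2]$ let $m=m_0$.
- For $t\ge2$, the expression (3.1) equals $Am'+q(m)$. By (I), it stays positive if $m$ decreases slowly enough from $m_0$ to $a$ on a bounded interval and equals $a$ afterwards.

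This gives $w_l$. We also put $c_{N+l}=-c_l$ and $w_{N+l}=-w_l$.

(III) *There is a constant $C_1>1$ such that, for every small $\rho>0$, there are disjoint balls $B_\rho(x_1),\dots,B_\rho(x_J)\subset B_1(0)$, numbers $\mu_i$, and an admissible function $U$ on $\mathbb R^n\setminus\{x_1,\dots,x_J\}$ with*
$$U=u_*\ \text{ for }|x|\ge3,\qquad U(x_i+\rho y)=\mu_iu_*(y)\ \text{ for }0<|y|\le C_1^{-1},$$
$$C_1^{-1}\le|\mu_i|\le C_1,\qquad C_1^{-1}\le J\rho^{n-2}\le C_1 .$$

Let $\tilde u$ be smooth on $\mathbb R^n$ and equal to $u_*$ for $|x|\ge1$, and put $g=1_{B_1}L\tilde u$. Since both signs of each basis vector are available, we can write $L\tilde u=\sum_{l=1}^{2N}g_lc_l$ on $\overline{B_1}$ with smooth functions $g_l\ge1$.

We replace $g$ by point sources. Take the cubes $Q\subset B_1$ of a grid of mesh $\ell$. In each cube place $2N$ points $x_{Q,l}$ at fixed, distinct, interior relative positions. Give the point with index $i=(Q,l)$ the weight $\gamma_i=\int_Qg_l$, and write $l=l(i)$. Then $\ell^n\le\gamma_i\le C\ell^n$, and the number $J$ of points is comparable to $\ell^{-n}$. For a fixed $d>0$, the balls $B_{d\ell}(x_i)$ are disjoint and lie in their cubes. Put
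$$Z=\sum_i\gamma_iG(\cdot-x_i)c_{l(i)}-G*g .$$

Let $Z^\circ(x)$ be $Z(x)$ with the term for which $|x-x_i|<d\ell$ omitted, if there is one. Then
$$Z^\circ\to0\ \text{ uniformly on }\overline{B_4}\text{ as }\ell\to0. \tag{3.2}$$
To see this, fix $\eta>0$ and let $\ell\le\eta$. As $|G(x)|\le C|x|^{2-n}$, the grid cubes within distance $\eta$ of $x$ contribute $O(\eta^2)$ to both the sum and the integral. What remains is a Riemann sum error, including a boundary layer of volume $O(\ell)$. For fixed $\eta$ it tends to zero uniformly.

Take $\chi\in C_0^\infty(B_3)$ with $\chi=1$ on $B_2$, and put $U_0=\tilde u+\chi Z$. Away from the points $x_i$, this function is continuous and
$$LU_0=1_{\{|x|>1\}}Lu_*+[L,\chi]Z .$$
On $|x|>1$ we have $Z=Z^\circ$ and $LZ=0$. By (3.2) and interior estimates, both $U_0-u_*$ and $[L,\chi]Z$ tend to zero uniformly there. By (I), for small $\ell$ the function $(-LU_0,U_0)$ has a positive lower bound on $1<|x|\le3$. In $B_1\setminus\{x_1,\dots,x_J\}$ we have $LU_0=0$.

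On $B_{d\ell}(x_i)$,
$$U_0=\gamma_iG(\cdot-x_i)c_{l(i)}+h_i,$$
where $h_i=\tilde u+Z^\circ$ solves $Lh_i=0$ and is bounded uniformly in $i$ and $\ell$. We relate $\ell$ to $\rho$ by
$$\rho^{n-2}=\epsilon\,\ell^n,$$
with a constant $\epsilon\in(0,1)$ still to be chosen. Then $2\rho\le d\ell$ for small $\ell$. By interior estimates, the functions $y\mapsto h_i(x_i+\rho y)$ are bounded in $C^2(\overline{B_1})$, independently of $i$, $\ell$ and $\epsilon$.

Let $\zeta$ be smooth, with $\zeta=0$ for $|y|\le1/2$ and $\zeta=1$ for $|y|\ge3/4$. Define $U=U_0$ outside the balls $B_\rho(x_i)$, and
$$U(x_i+\rho y)=\gamma_i\rho^{2-n}w_{l(i)}(y)+\zeta(y)h_i(x_i+\rho y)\qquad(0<|y|<2).$$
The two definitions agree for $1\le|y|<2$. The factor $\gamma_i\rho^{2-n}$ lies between $1/\epsilon$ and $C/\epsilon$. By (II), a small fixed $\epsilon$ makes $(-LU,U)$ positive on $1/2\le|y|\le1$. For $|y|\le1/2$, $U$ is a multiple of $w_{l(i)}$. Hence $U$ is admissible and has the stated properties.

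(IV) *Iterating $U$ gives a solution to which Lemma 3.1 applies.*

The inequality $s<1/(p-1)$ is equivalent to $a-n/2<(n-2p)/(2p-2)$. Since $n>2p$, we can choose $\tau>0$ with
$$a-\frac n2<\tau<\frac{n-2p}{2p-2}.$$
For small $\delta>0$, apply (III) with $\rho=\delta^\tau$, and put
$$\lambda=\rho\delta,\qquad T_ix=x_i+\lambda x,\qquad\theta_i=\mu_i\delta^{-a}.$$
Then $U(T_ix)=\theta_iu_*(x)$ for $0<|x|\le5$. By the choice of $\tau$, and because $2a>n-2$, we can fix $\delta$ so small that
$$J\lambda^{n-2p}\le C_1\delta^{\,n-2p-\tau(2p-2)}<1, \tag{3.3}$$
$$\lambda^n\sum_i\theta_i^2\le C_1^3\,\delta^{\,2\tau+n-2a}<1, \tag{3.4}$$
$$\lambda^{n-2}\sum_i\theta_i^2\ge C_1^{-3}\,\delta^{\,n-2-2a}>1. \tag{3.5}$$

Let $\Omega=B_4\setminus\bigcup_iT_iB_4$, and let $V_U$ be a potential for the admissible function $U$. Both $U$ and $V_U$ are bounded on $\Omega$. For a word $I=(i_1,\dots,i_j)$, possibly empty, put $T_I=T_{i_1}\cdots T_{i_j}$ and $\theta_I=\theta_{i_1}\cdots\theta_{i_j}$. The sets $T_I\Omega$ partition $B_4\setminus\Sigma$, where
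$$\Sigma=\bigcap_j\bigcup_{|I|=j}T_I\overline{B_4}$$
is a compact null set in $B_1$. Define
$$u(T_Ix)=\theta_IU(x),\qquad V(T_Ix)=\lambda^{-2|I|}V_U(x)\qquad(x\in\Omega),$$
and $V=0$ outside $B_4$. On the two sides of each interface, $u$ is the same rescaled copy of $u_*$. Hence $(L+V)u=0$ in $B_4\setminus\Sigma$.

The integrals of $|V|^p$, $|u|^2$ and $|\nabla u|^2$ over $B_4\setminus\Sigma$ are geometric series. Their ratios are the left sides of (3.3), (3.4) and (3.5), respectively. Thus $|V|\in L^p$ and $u\in L^2(B_4)$, but $u\notin W^{1,2}(B_2)$.

It remains to check the equation across $\Sigma$. The functions $\chi_j=\sum_{|I|=j}\chi\circ T_I^{-1}$ are uniformly bounded and equal $1$ near $\Sigma$, and the measure of their supports tends to zero. Since $p\ge2$, (3.3) gives
$$\|\chi_j\|_{W^{2,2}}^2\le C(J\lambda^{n-4})^j\to0 .$$
For $\varphi\in C_0^\infty(B_4)$ we conclude, using $u\in L^2$ and $Vu\in L^1$, that
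$$\langle u,(L+V)\varphi\rangle=\langle u,(L+V)(\chi_j\varphi)\rangle\to0 .$$
So $(L+V)(\chi u)=[L,\chi]u\in W^{-1,2}$, and Lemma 3.1 applies to $\chi u$. ∎

## 4 Singularities of codimension four and the proof of Theorem 1.3

The implication 1 ⇒ 2 is trivial, and 3 ⇒ 1 was proved in Section 2. The remaining one follows from a local statement.

**Proposition 4.1.** *Let $n\ge4$ and $k_D(x_0)>1$. In each neighborhood of $x_0$ there is a compactly supported potential $V\ge0$ with $|V|\in L^2$, such that $\mathsf D(H^*)\not\subset W^{1,2}_{\rm loc}$ and $H$ is not essentially self-adjoint.*

*Proof.* Pass to coordinates centered at $x_0$ and to a frame, as at the start of Section 2. Any nonnegative Hermitian matrix function then represents a nonnegative potential. Up to an operator of order one, $D^\dagger D$ becomes
$$P=-\sum_{i,j}\partial_iA^{ij}(x)\partial_j,\qquad A^{ij}=A^{ji}\text{ Hermitian}.$$
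Since $k_D(x_0)>1$, there are covectors $\xi^{(1)},\xi^{(2)}$ at $x_0$ at which the values of the symbol are not proportional. Choose the coordinates $x=(y,z)\in\mathbb R^4\times\mathbb R^{n-4}$ so that both lie in the span of $dy_1,\dots,dy_4$. Throughout, $z$ ranges over a small ball, and it is absent if $n=4$. Put
$$L_z=-\sum_{i,j\le4}A^{ij}(0,z)\partial_{y_i}\partial_{y_j}.$$
Let $a_z(\xi)$ be its symbol, and let $G_z$ be the inverse Fourier transform of $a_z(\xi)^{-1}$ on $\mathbb R^4$. This fundamental matrix is homogeneous of degree $-2$ and smooth in $(y,z)$ for $y\ne0$. We write $y=r\omega$ and $t=-\log r$. In this proof, a bar denotes integration over $\omega\in S^3$.

(I) *There are a vector $c\ne0$ and matrices $W_z(\omega)\ge0$, smooth in $(z,\omega)$, such that $\Lambda_z=\overline{W_zG_z}$ satisfies $\Lambda_zc=-c$.*

Suppose that, for every $c$, all the vectors $G_0(\omega)c$ lie on one complex line. By Fourier transformation, the same holds for the vectors $a_0(\xi)^{-1}c$. Then every nonzero vector is an eigenvector of $a_0(\xi^{(1)})a_0(\xi^{(2)})^{-1}$. So this matrix is scalar, which is a contradiction.

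Hence there is a $c$ for which the values of $g(\omega)=G_z(\omega)c$ do not lie on one line, first for $z=0$ and then for all small $z$. Put $\Pi=|g|^2\mathbf 1-gg^*\ge0$. Equality in the Cauchy–Schwarz inequality shows that the matrix $\overline{|g|^2\Pi}$ is positive definite. Define $\eta_z\in\mathbb C^N$ by
$$\overline{|g|^2\Pi}\;\eta_z=-c-\overline{|g|^2g},$$
and put
$$W_z=(g+\Pi\eta_z)(g+\Pi\eta_z)^*\ge0 .$$
Since $\Pi g=0$, we have $W_zg=|g|^2(g+\Pi\eta_z)$. The integral of this over $S^3$ is $-c$.

(II) *Let $T\ge2$ and $\mathcal B=L^\infty((T,\infty)\times S^3,\mathbb C^N)$. For $\phi\in\mathcal B$ put*
$$f_\phi=1_{\{t>T\}}\,r^{-4}t^{-2}\phi\in L^1(\mathbb R^4),\qquad b_\phi(t)=t\int_t^\infty s^{-2}\,\overline\phi(s)\,ds .$$
*Then, for $t>T$,*
$$G_z*f_\phi=\frac{G_z(\omega)b_\phi(t)+t^{-1}R_z\phi}{r^2t},\qquad|\nabla_y(G_z*f_\phi)|\le\frac{C\|\phi\|_\infty}{r^3t}. \tag{4.1}$$
*Here $R_z$ is an operator on $\mathcal B$ that is bounded uniformly in $T$ and depends smoothly on $z$.*

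We have $\int_{|y'|<r}f_\phi=b_\phi(t)/t$. So we must estimate
$$\int\big(G_z(y-y')-1_{\{|y'|<r\}}G_z(y)\big)f_\phi(y')\,dy' .$$
Up to the factor $C\|G_z\|_{C^1(S^3)}\|\phi\|_\infty$, the regions $|y'|<r/2$, $\ r/2\le|y'|\le2r$ and $|y'|>2r$ contribute at most
$$r^{-3}\int_0^{r/2}\frac{d\rho}{\log^2\rho},\qquad r^{-4}t^{-2}\int_{|y'|\le3r}\frac{dy'}{|y'|^2},\qquad\int_T^te^{2s}s^{-2}\,ds .$$
Each of these is $O(r^{-2}t^{-2})$. For the last one, note that $e^ss^{-2}$ increases for $s\ge2$. As $R_z$ is linear in $G_z|_{S^3}\in C^1$, it is smooth in $z$. For the gradient, the same three regions contribute $O(r^{-3}t^{-1})$, $O(r^{-3}t^{-2})$ and $O(r^{-3}t^{-2})$.

(III) *For large $T$, put*
$$V(y,z)=\frac{W_z(\omega)}{r^2t}\qquad(t>T).$$
*There is a distributional solution $u$ of $(L_z+V)u=0$ on $|y|<e^{-T}$, including $y=0$, with*
$$u=\frac{G_z(\omega)c+o(1)}{r^2t}\quad(r\to0),\qquad|u|+r|\nabla_yu|+|\nabla_zu|\le\frac C{r^2t}. \tag{4.2}$$

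Choose $\delta\in(0,1)$ so that $1+\delta+\Lambda_z$ has no eigenvalue on the imaginary axis, for $z=0$ and hence for small $z$. Then
$$\frac d{ds}-(1+\delta+\Lambda_z):W^{1,\infty}(\mathbb R,\mathbb C^N)\to L^\infty(\mathbb R,\mathbb C^N)$$
is an isomorphism, with an inverse that is smooth in $z$. Given a bounded $h$ on $(T,\infty)$, put $s=\log t$, apply this inverse to $1_{\{t>T\}}t^{\delta-1}h$, and multiply by $t^{-\delta}$. The result $K_zh$ satisfies
$$t(K_zh)'-(1+\Lambda_z)K_zh=t^{-1}h,\qquad|K_zh(t)|\le Ct^{-\delta}\|h\|_\infty,$$
with $C$ independent of $T$.

We suppress the index $z$ and consider in $\mathcal B$ the equation
$$\phi=-WG\,b-t^{-1}WR\phi,\qquad\text{where }b=c+K\,\overline{WR\phi}. \tag{4.3}$$
The right side is affine in $\phi$, and its linear part has norm $O(T^{-\delta})$. For large $T$ there is therefore a unique solution, and it is smooth in $z$.

Since $(1+\Lambda)c=0$, we have $tb'=(1+\Lambda)b+t^{-1}\overline{WR\phi}$. Integrating (4.3) over $S^3$ turns this into
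$$tb'=b-\overline\phi .$$
The function $b_\phi$ solves the same equation, so $b-b_\phi$ is $t$ times a constant vector. Both functions are bounded, so $b=b_\phi$.

Put $u=G*f_\phi$. By (4.1) and (4.3),
$$Vu=r^{-4}t^{-2}W(Gb+t^{-1}R\phi)=-f_\phi=-L_zu .$$
The assertions (4.2) follow from (4.1), from $b=c+O(t^{-\delta})$, and from the smooth dependence on $z$.

(IV) *Lemma 3.1 applies to a cut-off of $u$.*

Extend $V$ by zero outside the product of balls on which it is defined. The function $r^{-2}t^{-1}$ is square integrable near $0\in\mathbb R^4$. So $|V|$, $u$, $r\nabla_yu$ and $\nabla_zu$ are square integrable on that product, where
$$(P+V)u=-\sum_{i,j\le4}\partial_i\Big(\big(A^{ij}(y,z)-A^{ij}(0,z)\big)\partial_ju\Big)-\sum_{\max(i,j)>4}\partial_iA^{ij}\partial_ju .$$
The first sum is in $W^{-1,2}_{\rm loc}$, because the differences of the coefficients are $O(r)$. So are the terms with $j>4$. The terms with $i>4\ge j$ reduce to these, because $\partial_iA^{ij}\partial_j-\partial_jA^{ij}\partial_i$ has order one.

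Hence $(D^\dagger D+V)(\chi u)\in W^{-1,2}$ for a cut-off function $\chi$ with small support that equals $1$ near $0$. By (4.2), $\chi u/|y|\notin L^2$. Hardy's inequality in $y\in\mathbb R^4$ then shows that $\chi u\notin W^{1,2}$. ∎

## 5 Application to Lamé type operators and to Schrödinger semigroups

> *In this section $M$ is geodesically complete and $n\ge4$.*

Let $\operatorname{Def}X$ be the symmetric part of the covariant derivative of a vector field $X$, and let $\operatorname{Def}_0X$ be its trace-free part. Each operator in the following table has the form $D^\dagger D$ and satisfies (C).

| Operator | $\lvert\sigma(\xi)v\rvert^2$ for $\lvert\xi\rvert=1$ | $k^2$ |
|---|---|---|
| Lamé: $2\mu\operatorname{Def}^\dagger\operatorname{Def}+\lambda\operatorname{div}^\dagger\operatorname{div}$, with $\mu>0$, $\lambda\ge0$ | $\mu\lvert v\rvert^2+(\lambda+\mu)\lvert\xi(v)\rvert^2$ | $2+\lambda/\mu$ |
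| Conformal Killing: $2\operatorname{Def}_0^\dagger\operatorname{Def}_0$ | $\lvert v\rvert^2+(1-\frac2n)\lvert\xi(v)\rvert^2$ | $2-2/n$ |
| $a\,d^\dagger d+b\,dd^\dagger$ on $j$-forms, with $0<j<n$, $a,b>0$, $a\ne b$ | $a\lvert\xi\wedge v\rvert^2+b\lvert\iota_\xi v\rvert^2$ | $\max(a/b,b/a)$ |

**Corollary 5.1.** *Let $D^\dagger D$ and $k$ be as in a row of the table. Then $D^\dagger D+V$ is essentially self-adjoint for every potential $V\ge0$ with $|V|\in L^{1+k}_{\rm loc}$. It fails to be so for some compactly supported $V\ge0$ with $|V|\in L^2$.*

*Proof.* In each row, $\sigma(\xi)^*\sigma(\xi)$ has two distinct eigenvalues with ratio $k^2$, and its eigenspaces vary with $\xi$. Thus $1<k_D\le k$, and Theorems 1.1 and 1.3 apply. ∎

For the Killing and conformal Killing Laplacians, the exponent $1+\sqrt2$ therefore suffices on every complete manifold, whatever its dimension.

We finally return to the question in [GP] about the reach of path integral methods. The path integral enters their proof through the inclusion $e^{-tH_V}L^2\subset L^\infty_{\rm loc}$. In dimensions $n\ge4$, this inclusion can hold for all nonnegative $L^2$ potentials only if the dilatation is one.

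**Corollary 5.2.** *Assume (C) and $k_D\not\equiv1$. There is a compactly supported potential $V\ge0$ with $|V|\in L^2$ such that the Friedrichs extension $H_V$ of $H$ satisfies $e^{-tH_V}L^2\not\subset L^\infty_{\rm loc}$ for every $t>0$.*

*Proof.* Take $V$ from Proposition 4.1, and suppose that the inclusion holds for some $t$. For $v\in e^{-tH_V}L^2$ we then have $Vv\in L^2$ and $D^\dagger Dv\in L^2$.

Under (C), $D^\dagger D$ itself is essentially self-adjoint [BMS]. So there are test sections $\varphi_j\to v$ in its graph norm, and hence in $W^{2,2}_{\rm loc}$. Let $\chi\in C_0^\infty(M)$ equal $1$ on $\operatorname{supp}V$. In the graph norm of $H$, the sections $(1-\chi)\varphi_j$ converge to $(1-\chi)v$, and mollifications of the bounded section $\chi v$ converge to $\chi v$.

Thus $\mathsf D(\overline H)$ contains $e^{-tH_V}L^2$, which is a core for $H_V$. This gives $\overline H=H_V$, contradicting the choice of $V$. ∎

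## Appendix A. Weighted positivity

Using the fundamental solution as a weight is Maz'ya's method; see [LM] for the three-dimensional Lamé system. Let $n\ge3$, and let $\Gamma$ be the Newtonian kernel, $-\Delta\Gamma=\delta$. Repeated indices are summed.

**Lemma A.1.** *There is an $\varepsilon_n>0$ with the following property. Let $P=-\partial_iA^{ij}\partial_j$, where the $A^{ij}=A^{ji}$ are smooth, Hermitian and constant outside a compact set, and $|A^{ij}-\delta^{ij}\mathbf 1|\le\varepsilon_n$. Let $G_x$ be the homogeneous fundamental matrix of $P$ with its coefficients frozen at $x$. Then $0\le G_x\le2\Gamma$. Moreover, for all large $\lambda$, all $x$ and all $v\in W^{2,2}\cap W^{2,n}$,*
$$\tfrac12|v(x)|^2\le\operatorname{Re}\int\big((P+\lambda)v(y),\,G_x(y-x)v(y)\big)\,dy .$$

*Proof.* By density and translation we may take $v\in C_0^\infty$ and $x=0$. Write $G=G_0$ and $A_0=A(0)$. The matrices $J^j=A_0^{ij}\partial_iG-\partial_j\Gamma\,\mathbf 1$ satisfy $\partial_jJ^j=0$. Define $\Omega^{jl}=-\Omega^{lj}$ by
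$$\widehat{\Omega^{jl}}=\frac{\xi_l\widehat{J^j}-\xi_j\widehat{J^l}}{\mathrm i|\xi|^2},\qquad\text{so that}\qquad J^j=\partial_l\Omega^{jl}.$$
The Fourier transforms of $G-\Gamma\mathbf 1$ and $\Omega^{jl}$ are homogeneous of degree $-2$, and are $O(\varepsilon_n)$ in each $C^m(S^{n-1})$. Hence
$$|G-\Gamma\mathbf 1|+|\Omega^{jl}|\le C_n\varepsilon_n\Gamma,\qquad|\nabla G(y)|\le C_n\Gamma(y)/|y| .$$
As $G$ is Hermitian, $\Gamma/2\le G\le2\Gamma$ for small $\varepsilon_n$. Integration by parts and the antisymmetry of $\Omega$ give
$$\operatorname{Re}\int\big(A_0^{ij}\partial_jv,\partial_i(Gv)\big)=\tfrac12|v(0)|^2+\operatorname{Re}\int\Big[(A_0^{ij}\partial_jv,G\partial_iv)-(\partial_jv,\Omega^{jl}\partial_lv)\Big].$$
The last term is at least $(1-C_n\varepsilon_n)\int\Gamma|\nabla v|^2$. Replacing $A_0$ by $A(y)$ on the left causes an error of at most
$$C_n\varepsilon_n\int\Gamma|\nabla v|^2+C_n\|\nabla A\|_\infty\int\Gamma|\nabla v||v| .$$
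For small $\varepsilon_n$ and large $\lambda$, this is absorbed by the gradient term and by $\lambda\int(v,Gv)\ge\frac\lambda2\int\Gamma|v|^2$. ∎
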